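# Selective inference for the problem of regions with arbitrary selective regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test whether a multivariate normal mean lies in a region $H$ with a smooth curved boundary, given that the observation fell in a selective region $S$. Terada and Shimodaira obtained a $p$-value with bias $O(n^{-1})$ when $\partial S$ is smooth and nearly parallel to $\partial H$ and the selection probability stays away from zero. We allow $S$ to be any Borel set. For every $k$ we construct a nonrandomized $p$-value that is unbiased up to $O(n^{-k/2})$, on both sides of $\partial H$ as well as on it, and is asymptotically equivalent to the truncated normal $p$-value. This holds when the selection probability is of larger order than $n^{-1/4}\log n/\log\log n$. The threshold is exact, including its logarithmic factors, for every $k\ge2$. Below it, the best order of bias at selection probability $\pi$ is $\min\{1,n^{-1/2}\log^{3/2}(1/\pi)\}$, up to a factor $n^{o(1)}$.

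## 1. Introduction

A hypothesis suggested by the data should be tested conditionally on the event that suggested it. For a linear hypothesis on a normal mean this can be done exactly, by truncating the normal distribution along a line (Fithian, Sun and Taylor, 2014; Lee et al., 2016). Hypotheses about clusters or trees are not linear. They belong to the *problem of regions* of Efron and Tibshirani (1998), in which the null hypothesis is a region $H$ whose boundary has curvature of order $n^{-1/2}$. A test is called $k$th-order accurate if its bias on $\partial H$ is $O(n^{-k/2})$. Without selection, the multiscale bootstrap is third-order accurate (Shimodaira, 2004) and the multiscale-double bootstrap is fourth-order accurate (Shimodaira, 2014).

Terada and Shimodaira (2017) brought a selective region $S$ into this theory. Their Theorems 4.2 and 4.3 give a second-order accurate selective test and compute its $p$-value by the multiscale bootstrap. They require that $\partial S$ be smooth, that it be nearly parallel to $\partial H$, and that the selection probability not tend to zero. Their theory for nonsmooth surfaces, applied to feature selection in Terada and Shimodaira (2019), requires both surfaces to approach parallel hyperplanes. Selection algorithms, however, produce regions that have corners, cross $\partial H$ at any angle, and may have small probability.

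We remove all conditions on the shape of $S$ and determine how small its probability may be. Put
$$\pi_n^*=n^{-1/4}\,\frac{\log n}{\log\log n}.$$
Theorem 3.3 gives, for every $k$ and every Borel set $S$, a $p$-value with selective bias at most $n^{-k/2}/P_\mu(S)$. It also gives the two inequalities that define unbiasedness away from $\partial H$. Under local alternatives, the test disagrees with the truncated normal test with conditional probability $O(\pi_n^*/P_\mu(S))$. Theorem 4.3 shows that $\pi_n^*$ is the exact threshold. Above it every order of accuracy is attainable, and at or below it even the second order is not.

The construction is an iterated bootstrap with exponential weights. The iteration follows Blackwell (1956) and Freund and Schapire (1999). Related weight updates are used to compute tests by Elliott, Müller and Watson (2015) and Aradillas Fernández et al. (2025). We also turn polynomials in the parameter into differential operators, as Wijsman (1958) did for similar tests. The main new step is Lemma 3.1, which bounds the set of normal lines along which a signed mixture of normal densities behaves badly. Rare selection has been studied by Panigrahi (2018) and Wang, Panigrahi and He (2024), where the error comes from non-normality rather than curvature.

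Section 2 describes the setting and the method. Section 3 proves its accuracy, and Section 4 treats small selection probabilities. Section 5 shows that the two multiscale bootstrap curves cannot handle general $S$, whereas joint probabilities of correlated replicates contain enough information. Two technical proofs are in the appendices.

## 2. Computing $p$-values for an arbitrary selective region

### 2.1 Problem setting

We observe $Y\sim N_{m+1}(\mu,I_{m+1})$ with $m\ge1$ fixed. The null hypothesis $\mu\in H$ is tested when $Y\in S$. Both regions may depend on $n$. Write $\epsilon=n^{-1/2}$ and $M=\partial H$. Let $\phi$ and $\phi_m$ be the standard normal densities on $\mathbb R$ and $\mathbb R^m$, and let $\mathbb B(x,r)$ be a closed ball. The set $S$ is only assumed to be Borel. For the closed set $H$ we use the usual large sample scaling, in uniform form.

**(A)** There are constants $K,K_3,K_4,\dots$ with the following property. At each $x_0\in M$ there are orthonormal coordinates $(u,v)\in\mathbb R^m\times\mathbb R$ with origin $x_0$ such that $H$ coincides with $\{v\le-h(u)\}$ in $\mathbb B(0,\sqrt n/K)$, where
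$$h(0)=0,\quad \nabla h(0)=0,\quad \|D^2h\|_\infty\le K\epsilon,\quad \|D^jh\|_\infty\le K_j\epsilon^{j-1}\quad(j\ge3).$$

For example, (A) holds for $H=\sqrt n\,H_1$ when $H_1$ has a smooth compact boundary. Throughout, $n$ is sufficiently large. The constants $c,C>0$ depend only on $m$, the target order $k$ and the constants in (A). In the lower bounds they may also depend on the level $\alpha$.

Let $\nu(x)$ be the outer unit normal to $M$. Then
$$|\nu(x)\cdot(\mu-x)|\le K\epsilon\|\mu-x\|^2,\qquad x,\mu\in M. \tag{2.1}$$
This follows from (A) for nearby points and is trivial when $\|\mu-x\|\ge\sqrt n/K$. For $|t|<t_n:=\sqrt n/(4K)$ it gives
$$\|x+t\nu(x)-\mu\|^2\ge t^2+\tfrac12\|x-\mu\|^2,\qquad x,\mu\in M. \tag{2.2}$$
Hence $y=x+t\nu(x)$ defines coordinates on the *tube* $\{\operatorname{dist}(y,M)<t_n\}$. Here $x$ is the projection of $y$ and $t$ is its signed distance. The Jacobian $J(x,t)=\det(I+tD\nu(x))$ satisfies $c\le J\le C$ and $|\partial_t\log J|\le C\epsilon$.

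We write $dx$ for area on $M$. A set $M\cap\mathbb B(x_0,1)$ with $x_0\in M$ is called a *patch*; its area is at most $C$. In the tube, $Y$ has density $\phi(t)\ell_\mu(x,t)$ with respect to $dt\,dx$, where
$$\ell_\mu(x,t)=(2\pi)^{-m/2}J(x,t)\exp\{-\tfrac12\|x-\mu\|^2+t\,\nu(x)\cdot(\mu-x)\}. \tag{2.3}$$

Let $S_x=\{t:|t|<t_n,\ x+t\nu(x)\in S\}$. The *truncated normal $p$-value* is
$$p_0(y)=\int_{S_x\cap(t,\infty)}\phi\ \Big/\int_{S_x}\phi .$$
Outside the tube, or if the denominator vanishes, put $p_0=1_H$. By *mass* on a normal line we mean the measure $\phi(t)\,dt$. Under the normalized mass on $S_x$, the variable $p_0$ is uniform on $(0,1)$.

If $M$ is a hyperplane and $t_n=\infty$, then $p_0$ gives the uniformly most powerful unbiased selective test (Fithian, Sun and Taylor, 2014). It is therefore our benchmark for power. In the setting of Terada and Shimodaira (2017), $p_0$ is the leading term of their $p_{\rm SI}$. We reject when a $p$-value is at most $\alpha$.

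### 2.2 The proposed method

Fix $k\ge1$ and put
$$\tau=n^{-k/2-1/4},\qquad L=\lceil\log_2(1/\tau)\rceil .$$
Let $\mathcal D$ consist of the dyadic intervals $(i2^{-l},(i+1)2^{-l}]\subset(0,1]$ of levels $0\le l<L$. The Haar function $\chi_I$ is $1$ on the left half of $I$, $-1$ on its right half, and $0$ elsewhere. Let $I_l(z)$ be the dyadic interval of level $l$ that contains $z$. Put $s(\mu)=1$ on $H$ and $s(\mu)=-1$ on $H^c$.

Call a finite signed measure $\xi$ on $\mathbb R^{m+1}$ *admissible* if it is nonnegative on $H$ and nonpositive on $H^c$. Define
$$F(x,t)=\int\ell_\mu(x,t)\,\xi(d\mu),\qquad W(x)=\int e^{-\|x-\mu\|/\log n}\,|\xi|(d\mu).$$
For $\Lambda\ge1$, say that $x\in M$ is *$\Lambda$-regular* for $\xi$ if
$$\partial_tF(x,t)\le\Lambda^{-10}|F(x,t)|+\tau W(x)\qquad\text{for all }|t|\le\min(\Lambda,\log n). \tag{2.4}$$

**Algorithm 1.** Choose a bounded Borel set $\Omega\subset\mathbb R^{m+1}$. Set $B_I\equiv0$ for $I\in\mathcal D$. Repeat Steps 1–3 for $T=\lceil\tau^{-2}\log(n+\operatorname{vol}\Omega)\rceil$ rounds.

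1. Put $\xi_I(d\mu)=1_\Omega(\mu)\,s(\mu)\,e^{\tau s(\mu)B_I(\mu)}d\mu$, with associated functions $F_I$ and $W_I$. Let $\Lambda_I(x)$ be the largest integer $\Lambda\le n$ for which $x$ is $\Lambda$-regular for $\xi_I$, or $0$ if there is none.

2. On each normal line define weights $g_I\in[0,1]$ on $\{t\in S_x:p_0\in I\}$, level by level. Start from the weight of the parent of $I$, or from $1$ if $I=(0,1]$. Write $\Lambda=\Lambda_I(x)$. If $\Lambda=0$, put $g_I=0$. Otherwise apply three operations.
   - *Truncate.* Set the weight to zero where $|t|\ge\min(\Lambda,\log n)$.
   - *Balance.* The two halves of $I$ carry two weighted masses. Multiply the weight on the heavier half by the constant that makes them equal.
   - *Tilt.* Multiply by $\omega_I(t)=\exp\{-\Lambda^{-9}-\Lambda^{-10}\int_0^t\operatorname{sign}F_I(x,t')\,dt'\}$. This lies in $[e^{-2\Lambda^{-9}},1]$ for $|t|\le\Lambda$.

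   Put $g_I=0$ at all other points of $\mathbb R^{m+1}$.

3. Add $b_I(\mu)=E_\mu[g_I(Y)\chi_I(p_0(Y))]$ to $B_I(\mu)$.

*Output at $y\in S$.* If $\operatorname{dist}(y,M)\ge\log n$, put $\tilde p=1_H(y)$. Do the same on the null set where $S_x$ has mass zero or $p_0(y)=0$. Otherwise choose one of the $T$ rounds uniformly and draw an independent uniform variable $\mathsf U$. Using the weights of that round, let $l$ be the first level below $L$ with $\mathsf U>g_{I_l(p_0(y))}(y)$, and let $l=L$ if there is none. We say that the procedure *stops* at $I_l(p_0(y))$. Draw $\tilde p$ uniformly from this interval.

Thus $\tilde p$ copies the binary digits of $p_0$ until it stops, and then uses fair coins. The randomization is removed in Section 3.3. Both $b_I(\mu)$ and $\phi F_I/J$ are expectations over normal replicates, centred at $\mu$ and at $y$ respectively. As in the earlier large sample theory, we treat such expectations as exactly known.

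### 2.3 Preview of the theory

The following heuristic explains the threshold. A test is unbiased if it has the right sign against every admissible mixture $F$. The test based on $p_0$ has the right sign on any normal line along which $F$ is nonincreasing. Condition (2.4) says that a small tilt makes $F$ nonincreasing, up to a negligible error.

For mixtures supported on $M$, the derivative $\partial_tF$ is roughly $\epsilon$ times a second tangential derivative of $F$. So (2.4) fails only within distance about $\sqrt\epsilon=n^{-1/4}$ of a zero of $F$. A normal mixture that is not smaller than every power of $n$ has $O(\log n/\log\log n)$ zeros on a unit segment. The product of these two quantities is $\pi_n^*$.

## 3. Large sample theory for arbitrary selective regions

### 3.1 Most normal lines are regular

**Lemma 3.1.** Assume (A). For every admissible $\xi$, every patch $U$ and every $\Lambda\ge1$, the points of $U$ that are not $\Lambda$-regular have area at most $C\Lambda^5\pi_n^*$.

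*Proof.* See Appendix A. ∎

### 3.2 One round of the algorithm

Fix a round, and let $\tilde p$ be the output when that round is chosen. For a $p$-value $p$, write $\mathcal N_\alpha(p)$ for the event that $Y\in S$ and exactly one of $p\le\alpha$ and $p_0\le\alpha$ holds.

**Lemma 3.2.** Assume (A). For every $I\in\mathcal D$,
$$\int b_I\,d\xi_I\le C\tau(\log n)^{m+1}\,\|\xi_I\|, \tag{3.1}$$
where $\|\xi_I\|$ is the total variation. For $0<\alpha<1$ and $\operatorname{dist}(\mu,M)\le A$,
$$P_\mu(\mathcal N_\alpha(\tilde p))\le C_A\pi_n^*. \tag{3.2}$$

*Proof.* Fix $x$ with $\Lambda=\Lambda_I(x)\ge1$. On the segment kept by truncation, (2.4) gives, almost everywhere,
$$\partial_t(\omega_IF_I)=\omega_I(\partial_tF_I-\Lambda^{-10}|F_I|)\le\tau W_I(x).$$
Thus $\omega_IF_I-\tau W_It$ is nonincreasing there.

Let $g'$ be the weight after balancing. It gives equal mass to the two halves of $I$, and the half with $\chi_I=1$ has the larger values of $t$. Therefore
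$$\int g_I\chi_I(p_0)F_I\phi\,dt=\int g'\chi_I(p_0)\,\omega_IF_I\,\phi\,dt\le\tau W_I(x)\int g'\chi_I(p_0)\,t\,\phi\,dt\le\tau W_I(x).$$
Integrate over $x$. Since $\int_Me^{-\|x-\mu\|/\log n}dx\le C(\log n)^{m+1}$, we obtain (3.1).

For (3.2), let $\Delta(x)$ be the integral over $S_x$, against $\phi(t)dt$, of the conditional probability of disagreement given $Y=y$. Write
$$I_l=I_l(\alpha),\qquad \kappa_l(x)=(1+\Lambda_{I_l}(x))^{-9}.$$
Disagreement requires a stop at one of $I_0,\dots,I_L$. Points with $|t|\ge\log n$ have $g_{I_0}=0$ and are counted as stopping at $I_0$.

The *deficit* of a weight $g$ on an interval $I$ is the integral of $(1-g)\phi$ over $\{t\in S_x:p_0\in I\}$. Let $D_l$ be the larger of the deficits of $g_{I_l}$ on the two halves of $I_l$, and put $D_{-1}=0$. We follow the three operations at $I_l$.

- The incoming weight has deficit at most $D_{l-1}$ on $I_l$. Truncation adds at most $C\kappa_l$, by the normal tail bound and $\Lambda_{I_l}\le n$.
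- The two halves have equal unweighted mass. So balancing replaces each of their deficits by the larger of the two.
- Tilting adds at most $C\kappa_l$.

Hence $D_l\le D_{l-1}+C\kappa_l$. The mass stopping at $I_l$ is at most $\min(2^{-l},2D_l)$ for $l<L$, and at most $2^{-L}$ for $l=L$. Using $\min(a,b)\le a^{1/9}b^{8/9}$, we get
$$\Delta^{3/4}\le2^{-3L/4}+C\sum_{l<L}2^{-l/12}\sum_{j\le l}\kappa_j^{2/3}.$$
On any patch $U$, Lemma 3.1 gives
$$\int_U\kappa_j^{2/3}dx\le Cn^{-6}+\sum_{\Lambda=1}^n\{\Lambda^{-6}-(\Lambda+1)^{-6}\}\,C\Lambda^5\pi_n^*\le C\pi_n^*.$$
Also $2^{-3L/4}\le\tau^{3/4}\le\pi_n^*$. Thus $\int_U\Delta^{3/4}dx\le C\pi_n^*$.

Let $\bar\mu\in M$ be a point nearest to $\mu$. We have $\|y-\mu\|^2\ge\frac78\|y-\bar\mu\|^2-7A^2$. By (2.2),
$$\ell_\mu(x,t)\le C_A\,e^{t^2/16}\,e^{-\|x-\bar\mu\|^2/5}.$$
There is no disagreement outside the tube. Hölder's inequality in $t$, with exponents $4/3$ and $4$, now gives
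$$P_\mu(\mathcal N_\alpha(\tilde p))\le C_A\int_Me^{-\|x-\bar\mu\|^2/5}\Delta(x)^{3/4}dx. \tag{3.3}$$
Cover $M$ by patches whose centres form a maximal $1$-separated set, and sum. This proves (3.2). ∎

### 3.3 Approximately unbiased $p$-values of every order

**Theorem 3.3.** Assume (A) and let $k\ge1$. For all sufficiently large $n$, uniformly in the Borel set $S$, there is a Borel function $p:S\to[0,1]$ such that, for all $0<\alpha<1$,
$$P_\mu(Y\in S,\ p(Y)\le\alpha)\le\alpha P_\mu(S)+n^{-k/2},\qquad \mu\in H, \tag{3.4}$$
$$P_\mu(Y\in S,\ p(Y)\le\alpha)\ge\alpha P_\mu(S)-n^{-k/2},\qquad \mu\in H^c\cup M, \tag{3.5}$$
$$P_\mu(\mathcal N_\alpha(p))\le C_A\pi_n^*,\qquad \operatorname{dist}(\mu,M)\le A. \tag{3.6}$$
The function $p$ does not depend on $\alpha$ or $A$. The constant $C_A$ does not depend on $S$, $\alpha$ or $n$.

Since $k$ is arbitrary, division by $P_\mu(S)$ gives every order of selective accuracy when $P_\mu(S)\ge\pi_n^*$. If $P_\mu(S)/\pi_n^*\to\infty$, the local selective power is that of $p_0$ up to $o(1)$.

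*Proof.* **Step 1: the averaged coefficients.** Let
$$\Psi_r=\sum_{I\in\mathcal D}\int_\Omega e^{\tau sB_I}d\mu$$
after round $r$. In round $r$ we have $\sum_I\|\xi_I\|=\Psi_{r-1}$. Since $|b_I|\le1$ and $e^z\le1+z+z^2$ for $|z|\le1$, (3.1) yields
$$\Psi_r\le(1+\tau^2)\Psi_{r-1}+\tau\sum_I\int b_I\,d\xi_I\le\{1+C\tau^2(\log n)^{m+1}\}\Psi_{r-1}.$$
Moreover $\Psi_0\le2^L\operatorname{vol}\Omega$.

Each $b_I$ is the normal expectation of a function bounded by one, so it is $1$-Lipschitz in $\mu$. The final $B_I$ is therefore $T$-Lipschitz. Suppose that $\mu\in H$ and $\mathbb B(\mu,1)\subset\Omega$. By (A), $H\cap\mathbb B(\mu,\tau)$ has volume at least $c\tau^{m+1}$. Hence
$$\Psi_T\ge c\tau^{m+1}\exp\{\tau B_I(\mu)-\tau^2T\}.$$
Take logarithms and use the choice of $T$ to obtain
$$B_I(\mu)/T\le C\tau(\log n)^{m+1}. \tag{3.7}$$
For $\mu\in H^c\cup M$, the same argument on $H^c\cap\mathbb B(\mu,\tau)$ bounds $-B_I(\mu)/T$.

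**Step 2: the randomized test.** Let $y\in S$ with $\operatorname{dist}(y,M)<\log n$, outside the exceptional null set. In a given round,
$$E[\chi_I(\tilde p)\mid Y=y]=g_I(y)\chi_I(p_0(y)),\qquad I\in\mathcal D.$$
Indeed, $\chi_I$ has mean zero on the stopping interval unless that interval is strictly contained in $I$. The weights decrease from parent to child, so this happens with probability $g_I(y)$. In that case $\chi_I(\tilde p)=\chi_I(p_0(y))$. Haar functions of level at least $L$ have conditional mean zero.

The Haar expansion of an indicator is
$$1_{(0,\alpha]}=\alpha+\sum_{l\ge0}c_l\chi_{I_l(\alpha)},\qquad c_l=2^l\int_0^\alpha\chi_{I_l(\alpha)}\in[0,\tfrac12].$$
Averaging over the rounds gives
$$\begin{aligned}P_\mu(Y\in S,\tilde p\le\alpha)-\alpha P_\mu(S)={}&\sum_{l<L}c_l\frac{B_{I_l(\alpha)}(\mu)}T\\&+E_\mu\big[1_{H^c}(Y)-\alpha;\ Y\in S,\ \operatorname{dist}(Y,M)\ge\log n\big].\end{aligned}$$
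For $\mu\in H$ the last term is at most $P(\|Y-\mu\|\ge\log n)\le\tau$. For $\mu\in H^c\cup M$ it is at least $-\tau$.

The $c_l$ are nonnegative and $L\le C\log n$. By Step 1, $\tilde p$ satisfies (3.4) and (3.5) with error $C\tau(\log n)^{m+2}$ whenever $\mathbb B(\mu,1)\subset\Omega$. It satisfies (3.6) by Lemma 3.2. None of the constants depends on $\Omega$.

**Step 3: removing $\Omega$ and the randomization.** Round $\tilde p$ upward to the grid $\mathcal G=2^{-L}\{1,\dots,2^L\}$. Tests at levels in $\mathcal G$ are unchanged. Let $q_{j,z}(y)$ be the conditional probability of the value $z\in\mathcal G$ when $\Omega=\mathbb B(0,j)$.

Along a subsequence, $q_{j,z}$ converges weak-$*$ in $L^\infty(S)$ to $q_z\ge0$, with $\sum_zq_z=1$. Each probability in (3.4)–(3.6) is a sum of integrals of these functions against fixed integrable functions. So the limit satisfies the bounds of Step 2, at levels in $\mathcal G\cap(0,1)$, without any restriction involving $\Omega$.

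Partition $S$ by a lattice of cubes of side $\tau$ and by the value of $\lceil2^Lp_0\rceil$. Split each cell $Q$ into Borel pieces of volumes $\int_Qq_z$, and put $p=z$ on the corresponding piece. For $\alpha\in\mathcal G$, the indicator of $p_0\le\alpha$ is constant on each cell. Each probability therefore changes by at most the sum, over all cubes, of the volume times the oscillation of the normal density. This sum is at most $C\tau$, uniformly in $\mu$.

Finally, for general $\alpha$, put $\alpha'=2^{-L}\lfloor2^L\alpha\rfloor$. Then $\{p\le\alpha\}=\{p\le\alpha'\}$, which is empty if $\alpha'=0$. Passing from $\alpha'$ to $\alpha$ costs at most $\tau$ in (3.4) and (3.5). In (3.6) it costs at most $C_A\tau^{3/4}$, by the argument for (3.3) and the normal tail bound outside the tube. Since $\tau(\log n)^{m+2}=o(n^{-k/2})$, the theorem follows. ∎

**Remark 3.4.** If $M$ is bounded, take $\Omega=\{\operatorname{dist}(\cdot,M)\le3\log n\}$. When $\operatorname{dist}(\mu,M)\ge2\log n$ we have $|b_I(\mu)|\le\tau$ in every round. So the output $\tilde p$ of Algorithm 1 already satisfies (3.4)–(3.6), and no limit is needed.

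## 4. Asymptotic theory for small selection probabilities

In this section $\alpha\in(0,1)$ is fixed. A test is any Borel function $\delta:S\to[0,1]$, and $\delta_0=1\{p_0\le\alpha\}$.

### 4.1 Bias of the truncated normal $p$-value

**Lemma 4.1.** Assume (A). For $\mu\in M$ and every Borel set $S$ of positive volume,
$$|E_\mu[\delta_0\mid S]-\alpha|\le C\epsilon\log^{3/2}\{e/P_\mu(S)\}.$$

*Proof.* Put $R^2=8\log\{e/P_\mu(S)\}$. We may assume $\epsilon R^3\le1$. The probability outside the tube is then at most $Ce^{-cn}\le C\epsilon P_\mu(S)$.

On each normal line, $\int_{S_x}(\delta_0-\alpha)\phi\,dt=0$. It therefore suffices to bound
$$\int_M\int_{S_x}|\ell_\mu(x,t)-\ell_\mu(x,0)|\,\phi(t)\,dt\,dx.$$
Let $\varrho^2=t^2+\|x-\mu\|^2$. By (2.1) and (2.3),
$$|\log\ell_\mu(x,t)-\log\ell_\mu(x,0)|\le C\epsilon(1+\varrho)^3.$$
The part with $\varrho\le R$ contributes at most $C\epsilon R^3P_\mu(S)$. By (2.2), the integrand is everywhere at most $C\epsilon(1+\varrho)^3e^{-\varrho^2/4}$. So the part with $\varrho>R$ contributes at most $C\epsilon e^{-R^2/8}\le C\epsilon P_\mu(S)$. Divide by $P_\mu(S)$. ∎

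### 4.2 Selective regions that obstruct bias correction

A lower bound requires $M$ to be curved somewhere. Let $\mathbf e_1$ be the first coordinate vector of $\mathbb R^m$.

**(B)** At some $x_0\in M$, the coordinates in (A) can be chosen so that $\gamma:=\frac12\partial_1^2h(0)$ satisfies $|\gamma|\ge\epsilon/K$.

This holds, with $K$ large enough, in the example following (A). In these coordinates put $x(u)=(u,-h(u))$ and $\mu_\theta=x(\theta\mathbf e_1)$. For $X\subset[0,2]$ and $1\le R\le n^{1/6}$, let
$$S(X,R)=\{x(u)+t\nu(x(u)):\ u_1\in X,\ |u_i|\le1\ (i\ge2),\ R\le|t|\le R+1\}.$$
If $|X|$ denotes the length of $X$, then
$$c|X|e^{-CR^2}\le P_{\mu_\theta}(S(X,R))\le C|X|,\qquad|\theta|\le R. \tag{4.1}$$

**Lemma 4.2.** Assume (A) and (B), and put $a=\min(\alpha,1-\alpha)$. Let $S=S(X,R)$ and $S'=S(X',R)$ be as below. Suppose that $E_0[|\delta-\delta_0|\mid S']\le a/12$, and put
$$\beta=\sup_{|\theta|\le R}|E_{\mu_\theta}[\delta\mid S]-\alpha|.$$

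(i) Let $R=1$, let $N\le\log n$ be a positive integer, and let $w^2=a\epsilon/(8K)$ and $0\le w_0\le\epsilon^{2/5}$. If $X'=\bigcup_{j=1}^N[j/N,j/N+w]$ and $X=X'\cup[0,w_0]$, then
$$\beta\ge c\epsilon(2N)^{-CN}P_0(S'\mid S)-C\epsilon^{6/5}.$$

(ii) If $X=X'=[0,\sqrt\epsilon]$ and $1\le R\le n^{1/6}$, then
$$\beta\ge c\epsilon R^3-C\epsilon R^2-C\epsilon^2R^6.$$

*Proof.* See Appendix B. ∎

### 4.3 The attainable orders of accuracy

Let $\pi_n\in(0,1]$. Say that a rate $r_n$ is *attainable at $\pi_n$* if, for every sequence of Borel selective regions, there are tests $\delta$ such that
$$\sup|E_\mu[\delta\mid S]-\alpha|=O(r_n)\qquad\text{and}\qquad\sup E_\mu[|\delta-\delta_0|\mid S]\to0.$$
Both suprema are over $\mu\in M$ with $P_\mu(S)\ge\pi_n$. The second condition says that $\delta$ is a bias correction of $\delta_0$. Some condition of this kind is needed to exclude the trivial test $\delta\equiv\alpha$.

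**Theorem 4.3.** Assume (A) and (B), and put $r_n^0=\min\{1,n^{-1/2}\log^{3/2}(e/\pi_n)\}$.

(i) For each $k\ge2$, the rate $n^{-k/2}$ is attainable if and only if $\pi_n/\pi_n^*\to\infty$.

(ii) The rate $r_n^0$ is always attainable. If $\pi_n\le n^{-1/4-\zeta}$ for a fixed $\zeta>0$, every attainable rate satisfies $\liminf r_n/r_n^0>0$. If only $\pi_n/\pi_n^*\to0$, every attainable rate satisfies $r_n\ge n^{-o(1)}r_n^0$.

(iii) Some rate tending to zero is attainable if and only if $\log(1/\pi_n)=o(n^{1/3})$.

*Proof.* (i) Sufficiency follows from Theorem 3.3 with $k+1$ in place of $k$.

Conversely, suppose that $\pi_n\le A\pi_n^*$ along a subsequence. Use the regions of Lemma 4.2(i) with
$$w_0=C_1A\pi_n^*,\qquad N=\lfloor c_1\log n/\log\log n\rfloor.$$
For large $C_1$, (4.1) gives $P_{\mu_\theta}(S)\ge\pi_n$ for $|\theta|\le1$. For small $c_1$, we have $(2N)^{CN}\le\epsilon^{-1/10}$. Since $Nw$ is of order $\pi_n^*$, the probability $P_0(S'\mid S)$ is bounded away from zero. Any bias correction of $\delta_0$ therefore eventually satisfies the hypothesis of the lemma. Its bias is at least a constant times $\epsilon^{11/10}$, which is not $O(\epsilon^2)$.

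(ii) Attainability is Lemma 4.1. Suppose that $\pi_n\le n^{-1/4-\zeta}$. Use Lemma 4.2(ii) with
$$R^2=c_2\min\{\log(1/\pi_n),n^{1/3}\}.$$
We have $\log(\sqrt\epsilon/\pi_n)\ge\frac{4\zeta}{1+4\zeta}\log(1/\pi_n)$. So, for small $c_2$, (4.1) gives $P_{\mu_\theta}(S)\ge\pi_n$ for $|\theta|\le R$. Also $R\to\infty$ and $\epsilon R^3\le c_2^{3/2}$. Taking $c_2$ smaller if necessary, the lemma gives a bias of at least $c\epsilon R^3/2$. This is of order $r_n^0$.

Now suppose that $\pi_n/\pi_n^*\to0$. For those $n$ with $\pi_n\le1/n$, use the preceding construction. For the others, $r_n^0=\epsilon\,n^{o(1)}$. Apply Lemma 4.2(i) with $w_0=0$ and $N=\lceil C_1\pi_n/\sqrt\epsilon\rceil$. Here $N=o(\log n/\log\log n)$, so $(2N)^{CN}=n^{o(1)}$. The bias is at least $\epsilon\,n^{-o(1)}$.

(iii) If $\log(1/\pi_n)=o(n^{1/3})$, then $r_n^0\to0$. Otherwise, apply the first construction in (ii) along a subsequence on which $\log(1/\pi_n)\ge cn^{1/3}$. ∎

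## 5. Information contained in bootstrap probabilities

The $p$-value of Terada and Shimodaira (2017) is a function of the two curves $\sigma^2\mapsto\alpha_{\sigma^2}(H|y)$ and $\sigma^2\mapsto\alpha_{\sigma^2}(S|y)$. Here $\alpha_{\sigma^2}(A|y)=P(Y^*\in A)$ for $Y^*\sim N_{m+1}(y,\sigma^2I_{m+1})$. Without nearly parallel surfaces, these curves are insufficient even for half-spaces.

**Proposition 5.1.** Let $H=\{v\le0\}$. Suppose that a test is a fixed measurable function of the two curves, and that its selective rejection probability is $\alpha$ on $M$ for every half-space $S$. Then it equals $\alpha$ almost everywhere on every half-space $S$ whose boundary is not parallel to $M$.

These regions do not depend on $n$. Thus no such rule that is nontrivial on them has bias tending to zero on all of them.

*Proof.* Let $S=\{z>0\}$, where $z=\rho v+\sqrt{1-\rho^2}\,u_1+z_0$ and $|\rho|<1$. The curves are $\Phi(-v/\sigma)$ and $\Phi(z/\sigma)$, with $\Phi$ the standard normal distribution function. So the test is a function $\delta(v,z)$ that does not depend on $\rho$. Put
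$$g(v,z)=\{\delta(v,z)-\alpha\}1\{z>0\}\phi(v).$$
For $\mu\in M$, the variable $z-\rho v$ is normal with arbitrary mean and is independent of $v$. By completeness, $\int g(v,r+\rho v)\,dv=0$ for almost every $r$. Multiply by $e^{-\lambda r}$ and integrate to get
$$\iint g(v,z)e^{\lambda\rho v-\lambda z}\,dv\,dz=0,\qquad\lambda>0,\ |\rho|<1.$$
The Laplace transform of $g$ vanishes on an open set, so $g=0$ almost everywhere. ∎

Correlating the replicates restores the missing information. Replace $\sigma^2$ by a positive definite $q\times q$ matrix $\Sigma$. Let $Y_1^*,\dots,Y_q^*$ be jointly normal with means $y$ and $\operatorname{Cov}(Y_i^*,Y_j^*)=\Sigma_{ij}I_{m+1}$. Consider the probabilities
$$P(Y_1^*\in A_1,\dots,Y_q^*\in A_q),\qquad A_i\in\{H,S\}. \tag{5.1}$$
As in the multiscale bootstrap, they involve only binary responses and resampling from $y$. We replace $S$ by its set of Lebesgue density points, which changes no probability.

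**Proposition 5.2.** Let $M$ be bounded and choose $\Omega$ as in Remark 3.4. Given $m,n,k$ and $K$, the probabilities (5.1), for all $q$ and $\Sigma$, determine the law of the output of Algorithm 1 at $y$.

*Proof.* The argument is analogous to the reconstruction theorem of Gromov (1999). Let $O$ be a uniformly distributed orthogonal matrix. The function $E\prod_i1_{A_i}(y+Oz_i)$ depends only on the Gram matrix of $z_1,\dots,z_q$. Its expectation at $z_i=Y_i^*-y$ is (5.1). The Gram matrix is complete for this full exponential family, so (5.1) determines the function almost everywhere.

Convolving in each $z_i$ with the standard normal density determines $E\prod_i\alpha_1(A_i|y+Oz_i)$ everywhere. These are all the mixed moments of the bounded continuous random function
$$z\mapsto\big(\alpha_1(H|y+Oz),\ \alpha_1(S|y+Oz)\big).$$
They determine its law, whose support is one compact orbit of the orthogonal group.

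Normal convolution is injective. Hence $(H-y,S-y)$ is determined up to a common orthogonal map and null sets. Condition (A) and the normalization of $S$ remove the ambiguity of null sets. With the stated $\Omega$, every step of Algorithm 1 commutes with Euclidean isometries. ∎

## 6. Concluding remarks

For a smooth hypothesis region, no regularity of the selective region is needed for accuracy of any order. Uniformly over all selective regions, the only obstruction is a small selection probability. The threshold is $n^{-1/4}\log n/\log\log n$ for the second order and for every higher order.

Algorithm 1 is far more expensive than the multiscale bootstrap. Like the double bootstrap, it uses projections onto $\partial H$. Proposition 5.2 says that binary responses to replicates from $y$ suffice in principle, but it does not give an efficient way to use them. We have not studied Monte Carlo error or finite-sample performance.

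## Appendix A. Proof of Lemma 3.1

We use the weak type inequality for the Hilbert transform (Loomis, 1946). For a finite positive measure $\sigma$ on $\mathbb R$, the set of $x$ with $|\mathrm{p.v.}\int(x-z)^{-1}\sigma(dz)|>\lambda$ has length at most $C\|\sigma\|/\lambda$.

If a real polynomial $Q$ has roots $a_j+ib_j$, then
$$\frac{Q'(x)}{Q(x)}=\sum_j\frac{x-a_j}{(x-a_j)^2+b_j^2}.$$
This is the transform of a sum of Cauchy distributions, with point masses for the real roots. So, if $\deg Q\le d$,
$$|\{x\in\mathbb R:|Q'(x)|>\lambda|Q(x)|\}|\le Cd/\lambda. \tag{A.1}$$

Regularity at a larger $\Lambda$ implies regularity at a smaller one. We may therefore assume that $\Lambda$ exceeds a large constant. Put $\Lambda'=\min(\Lambda,\log n)$ and $q=k+1$. Use the coordinates of (A) at the centre of $U$. Below, $x=(u,-h(u))\in U$ and $|t|\le\Lambda'$. A term is called *negligible* if it is $O(\epsilon^q(\log n)^CW(x))$. Such terms are $o(\tau W(x))$, uniformly.

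**Step 1: localization.** If $\|\mu\|>5\log n$, then (2.3) gives
$$\ell_\mu+|\partial_t\ell_\mu|\le C(1+\|x-\mu\|)e^{-\|x-\mu\|^2/4}\le\epsilon^qe^{-\|x-\mu\|/\log n}.$$
Removing these points from $\xi$ changes $F$ and $\partial_tF$ negligibly. From now on $\xi$ is supported in $\mathbb B(0,5\log n)$, and $\|\xi\|\le CW(x)$ for all $x\in U$.

**Step 2: reduction to a measure on the boundary.** Write $\mu=\bar\mu+\eta\,\nu(\bar\mu)$, with $\bar\mu\in M$ and $\|\bar\mu\|\le10\log n$. Admissibility gives $\eta\,\xi(d\mu)=-|\eta|\,|\xi|(d\mu)$. Define
$$\bar\ell_\mu=\ell_{\bar\mu}1\{|\eta|\le1/\Lambda'\},\qquad\bar F=\int\bar\ell_\mu\,\xi(d\mu),\qquad\Gamma=\int|\eta|\,\ell_\mu\,|\xi|(d\mu).$$
For $y=x+t\nu(x)$ we have
$$\ell_\mu/\ell_{\bar\mu}=\exp\{\eta\,\nu(\bar\mu)\cdot(y-\bar\mu)-\eta^2/2\},$$
and $|\nu(\bar\mu)\cdot(y-\bar\mu)|\le\Lambda'+1$ by (2.1). Considering $|\eta|\le1/\Lambda'$ and $|\eta|>1/\Lambda'$ separately, we find
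$$|\ell_\mu-\bar\ell_\mu|\le C\Lambda'|\eta|\,\ell_\mu,\qquad\text{so}\qquad|F-\bar F|\le C\Lambda'\Gamma. \tag{A.2}$$

Next,
$$\partial_t\log\ell_\mu=\partial_t\log\ell_{\bar\mu}+\eta\,\nu(x)\cdot\nu(\bar\mu).$$
Here $|\partial_t\log\ell_{\bar\mu}|\le C\epsilon(\log n)^2$ and $\nu(x)\cdot\nu(\bar\mu)\ge\frac12$. Therefore
$$\partial_t(F-\bar F)\le C\epsilon(\log n)^2\Lambda'\Gamma-\tfrac12\Gamma\le-\tfrac14\Gamma. \tag{A.3}$$

We shall show that, outside a subset of $U$ of area at most $C\Lambda^5\pi_n^*$,
$$|\partial_t\bar F|\le\Lambda^{-10}|\bar F|+\text{negligible}\qquad\text{for all }|t|\le\Lambda'. \tag{A.4}$$
Together with (A.2) and (A.3), this gives
$$\partial_tF\le\Lambda^{-10}|F|+(C\Lambda^{-9}-\tfrac14)\Gamma+\text{negligible}.$$
For large $\Lambda$ this implies (2.4). So it remains to prove (A.4).

**Step 3: expansion in the tangential parameter.** We have $\bar F=\int\ell_{(\theta,-h(\theta))}\,\bar\xi(d\theta)$ for a signed measure $\bar\xi$ on $\{\|\theta\|\le10\log n\}$. This measure does not depend on $(x,t)$, and $\|\bar\xi\|\le\|\xi\|$. By (2.3), $\ell_{(\theta,-h(\theta))}=\phi_m(\theta-u)e^{\Xi}$, where
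$$\Xi=\log J(x,t)-\tfrac12\{h(\theta)-h(u)\}^2+t\,\frac{\nabla h(u)\cdot(\theta-u)+h(u)-h(\theta)}{\sqrt{1+\|\nabla h(u)\|^2}}.$$
Obtain $\tilde\Xi$ by replacing $h(\theta)$ with its Taylor polynomial of degree $q$ at zero. Then $\Xi$ and $\partial_t\Xi$ are $O(\epsilon(\log n)^C)$. Their differences from $\tilde\Xi$ and $\partial_t\tilde\Xi$ are $O(\epsilon^q(\log n)^C)$.

Put $\rho=\epsilon\Lambda'$. Call a polynomial in $\theta$ *small* if its degree is bounded by a constant and, for each multi-index $\mathbf j$, the coefficient of $\theta^{\mathbf j}$ is $O(\rho^{\max(1,|\mathbf j|/2)})$. The coefficients may depend on $(u,t)$. Sums and products of boundedly many small polynomials are small.

The Taylor coefficients of $h$ of degree $j\ge2$ are $O(\epsilon^{j-1})$, and $\Lambda'\epsilon^{j-1}\le\rho^{j/2}$. Also $h(u)$ and $\nabla h(u)$ are $O(\epsilon)$. Hence $\tilde\Xi$ and $\Lambda'\partial_t\tilde\Xi$ are small. So are
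$$Q_1=\sum_{j=1}^q\tilde\Xi^j/j!,\qquad Q_2=(1+Q_1)\Lambda'\partial_t\tilde\Xi .$$
Up to $O(\epsilon^q(\log n)^C)$, we have $e^\Xi=1+Q_1$ and $\Lambda'\partial_te^\Xi=Q_2$.

Consider the entire function
$$G(z)=\int e^{\theta\cdot z-\|\theta\|^2/2}\,\bar\xi(d\theta),\qquad |G(z)|\le\|\xi\|e^{\|z\|^2/2},\quad z\in\mathbb C^m.$$
Let $P$ be its Taylor polynomial of degree $d=\lceil2q\log n/\log\log n\rceil$. This polynomial has real coefficients. Cauchy's estimate on the ball of radius $\sqrt d$ gives, for $\|z\|\le2$,
$$|G(z)-P(z)|\le\|\xi\|e^{d/2}(2/\sqrt d)^d\le\epsilon^q\|\xi\|.$$
A second application shows that derivatives of $G-P$ of bounded order are negligible on $\|u\|\le1$.

Since $\int\theta^{\mathbf j}\phi_m(\theta-u)\,\bar\xi(d\theta)=\phi_m(u)\partial^{\mathbf j}G(u)$, we obtain, up to negligible terms,
$$\bar F=\phi_m(u)\{P+Q_1(\partial)P\}(u),\qquad\Lambda'\partial_t\bar F=\phi_m(u)\{Q_2(\partial)P\}(u). \tag{A.5}$$
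In $Q_i(\partial)$ the derivatives act on $P$ only.

**Step 4: the exceptional set.** Put $\lambda^2=c_0\Lambda^{-10}/\epsilon$, where $c_0\le1$ is a small constant chosen below. Then $d/\lambda\le C\Lambda^5\pi_n^*$. If $\lambda<1$, the lemma is trivial because $U$ has bounded area. Assume $\lambda\ge1$.

Let $D$ be a constant bounding the degrees of $Q_1$ and $Q_2$. Discard those $u$ with $\|u\|\le1$ for which
$$|\partial_i\partial^{\mathbf j}P(u)|>\lambda|\partial^{\mathbf j}P(u)|\qquad\text{for some }i\le m,\ |\mathbf j|<D.$$
Apply (A.1) on lines parallel to the coordinate axes. By Fubini's theorem the discarded set has measure at most $Cd/\lambda$, and the same bound holds for its area on $M$.

At every remaining point, $|\partial^{\mathbf j}P|\le\lambda^{|\mathbf j|}|P|$ for $|\mathbf j|\le D$. Since $\lambda\ge1$ and $\rho\lambda^2=c_0\Lambda^{-10}\Lambda'\le1$, smallness gives
$$|Q_i(\partial)P|\le C\rho\lambda^2|P|\le\tfrac12\Lambda^{-10}\Lambda'|P|,\qquad i=1,2,$$
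once $c_0$ is small enough. This holds for all $|t|\le\Lambda'$. In particular $|P+Q_1(\partial)P|\ge|P|/2$. Substitution into (A.5) proves (A.4). ∎

## Appendix B. Proof of Lemma 4.2

Let $U_1$ and $V$ be the first and last Cartesian coordinates of $Y$. On $S(X,R)$,
$$U_1=u_1+O(\epsilon R),\qquad V=t+O(\epsilon),\qquad|V|\le3R.$$
On each normal line meeting $S$, the normalized mass is symmetric in $t$ and supported on $|t|\ge R$. The test $\delta_0$ rejects its upper fraction $\alpha$. The mean of $(\delta_0-\alpha)t$ under this law is therefore at least $aR$.

Also $\ell_0(x,t)/\ell_0(x,0)=1+O(\epsilon R)$ on $S$. Hence $E_0[(\delta_0-\alpha)V\mid S']\ge aR(1-o(1))$. The hypothesis on $\delta$ now gives
$$E_0[(\delta-\alpha)V\mid S']\ge aR/2. \tag{B.1}$$
This is the only use of that hypothesis.

Put
$$Z_\theta=\theta U_1-h(\theta\mathbf e_1)V,\qquad f(\theta)=E_0[(\delta-\alpha)e^{Z_\theta}\mid S].$$
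Then $E_{\mu_\theta}[\delta\mid S]-\alpha=f(\theta)/E_0[e^{Z_\theta}\mid S]$. In both parts of the lemma, $|Z_\theta|\le C$ on $S$ for $|\theta|\le R$. So
$$\sup_{|\theta|\le R}|f(\theta)|\le C\beta. \tag{B.2}$$
We also use $h(\theta\mathbf e_1)=\gamma\theta^2+O(\epsilon^2|\theta|^3)$.

**Part (i).** For $0\le j\le N$, let $S_j$ be the part of $S$ over the interval starting at $j/N$. On $S_j$ put $r=U_1-j/N$. Then $|r|\le2\epsilon^{2/5}$, and $|r|\le2w$ if $j\ge1$. For $|\theta|\le1$,
$$e^{Z_\theta}=e^{j\theta/N}\{1+\theta r+\theta^2(r^2/2-\gamma V)\}+O(\epsilon^{6/5}).$$
Thus $f=f_0+O(\epsilon^{6/5})$, where
$$f_0(\theta)=\sum_{j=0}^Ne^{j\theta/N}(c_{j0}+c_{j1}\theta+c_{j2}\theta^2),\qquad c_{j2}=E_0[(\delta-\alpha)(r^2/2-\gamma V)1_{S_j}\mid S].$$
By (B.1), condition (B) and the choice of $w$,
$$\Big|\sum_{j=1}^Nc_{j2}\Big|\ge\Big(\frac{a\epsilon}{2K}-2w^2\Big)P_0(S'\mid S)=\frac{a\epsilon}{4K}P_0(S'\mid S). \tag{B.3}$$

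We recover $c_{j2}$ by finite differences. Let $\mathsf T$ shift $\theta$ by $\varsigma=1/(3N+3)$, and put $z_j=e^{j\varsigma/N}\in[1,2]$. The operator $(\mathsf T-z_i)^3$ annihilates the $i$th summand of $f_0$. Consequently
$$\Big[(\mathsf T-z_j)^2\prod_{i\ne j}(\mathsf T-z_i)^3f_0\Big](0)=2\varsigma^2z_j^2\,c_{j2}\prod_{i\ne j}(z_j-z_i)^3.$$
The left side is at most $3^{3N+2}\sup_{[0,1]}|f_0|$ in absolute value, and $|z_j-z_i|\ge\varsigma/N$. Hence
$$|c_{j2}|\le(2N)^{CN}\sup_{[0,1]}|f_0|.$$
Combining this with (B.2) and (B.3) proves (i).

**Part (ii).** Here $|U_1|\le2\sqrt\epsilon$, because $\epsilon R\le\epsilon^{2/3}$. On $S$,
$$e^{Z_{\pm R}}=1+Z_{\pm R}+O(\epsilon R^2+\epsilon^2R^6),\qquad Z_R+Z_{-R}=-2\gamma R^2V+O(\epsilon^2R^4).$$
Therefore
$$f(R)+f(-R)-2f(0)=-2\gamma R^2E_0[(\delta-\alpha)V\mid S]+O(\epsilon R^2+\epsilon^2R^6).$$
By (B.1), the main term has absolute value at least $a\epsilon R^3/K$. Now (B.2) proves (ii). ∎

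## References

Aradillas Fernández, A., Blanchet, J., Montiel Olea, J. L., Qiu, C., Stoye, J. and Tan, L. (2025). Approximate least-favorable distributions and nearly optimal tests via stochastic mirror descent. arXiv:2511.16925.

Blackwell, D. (1956). An analog of the minimax theorem for vector payoffs. *Pacific J. Math.* **6** 1–8.

Efron, B. and Tibshirani, R. (1998). The problem of regions. *Ann. Statist.* **26** 1687–1718.

Elliott, G., Müller, U. K. and Watson, M. W. (2015). Nearly optimal tests when a nuisance parameter is present under the null hypothesis. *Econometrica* **83** 771–811.

Fithian, W., Sun, D. and Taylor, J. (2014). Optimal inference after model selection. arXiv:1410.2597.

Freund, Y. and Schapire, R. E. (1999). Adaptive game playing using multiplicative weights. *Games Econom. Behav.* **29** 79–103.

Gromov, M. (1999). *Metric Structures for Riemannian and Non-Riemannian Spaces.* Birkhäuser.

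Lee, J. D., Sun, D. L., Sun, Y. and Taylor, J. E. (2016). Exact post-selection inference, with application to the lasso. *Ann. Statist.* **44** 907–927.

Loomis, L. H. (1946). A note on the Hilbert transform. *Bull. Amer. Math. Soc.* **52** 1082–1086.

Panigrahi, S. (2018). Carving model-free inference. arXiv:1811.03142.

Shimodaira, H. (2004). Approximately unbiased tests of regions using multistep-multiscale bootstrap resampling. *Ann. Statist.* **32** 2616–2641.

Shimodaira, H. (2014). Higher-order accuracy of multiscale-double bootstrap for testing regions. *J. Multivariate Anal.* **130** 208–223.

Terada, Y. and Shimodaira, H. (2017). Selective inference for the problem of regions via multiscale bootstrap. arXiv:1711.00949.

Terada, Y. and Shimodaira, H. (2019). Selective inference after feature selection via multiscale bootstrap. arXiv:1905.10573.

Wang, Y., Panigrahi, S. and He, X. (2024). Asymptotically-exact selective inference for quantile regression. arXiv:2404.03059.

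Wijsman, R. A. (1958). Incomplete sufficient statistics and similar tests. *Ann. Math. Statist.* **29** 1028–1045.
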